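\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Ex}{\mathbf E}

\title{A short proof of complete saturation and reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G.~Fejes T\'oth, G.~Kuperberg and W.~Kuperberg proved that every convex body in
$\mathbb E^d$ has a completely saturated packing and a completely reduced
covering, and Bowen extended their theorem to all bodies in Euclidean and
hyperbolic space. We give a short proof for all bodies in $\mathbb E^d$. It
consists of two counting arguments and the Baire category theorem, and it uses
no densities, perturbations of packings or invariant measures. In a separate
section we shorten Bowen's argument in $\mathbb H^d$ so that it needs no
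lattices of isometries.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A {\it body} in Euclidean space $\mathbb E^d$ or hyperbolic space $\mathbb H^d$
is a nonempty compact connected set equal to the closure of its interior, and
its {\it replicas} are the sets congruent to it. Replicas form a {\it packing}
if no point is interior to two of them, and a {\it covering} if each point
belongs to at least one.

Packings and coverings are customarily compared by density, which cannot detect
a local defect. Fejes T\'oth, Kuperberg and Kuperberg \cite{FKK} proposed a
local test instead. They call a packing {\it $n$-saturated} if exchanging $n-1$
of its members for $n$ replicas never gives a packing, and a covering
{\it $n$-reduced} if exchanging $n$ of its members for $n-1$ replicas never
gives a covering. When this holds for all $n\ge1$, the packing is
{\it completely saturated} and the covering is {\it completely reduced}.

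\begin{theorem}\label{theuclid}
For every body $K$ in $\mathbb E^d$, there are a completely saturated packing
and a completely reduced covering with replicas of $K$.
\end{theorem}

\begin{theorem}\label{thhyper}
The same is true for every body $K$ in $\mathbb H^d$.
\end{theorem}

These statements are known, and they contain both existence theorems of
\cite{FKK}. Theorem~1.1 there is Theorem~\ref{theuclid} for convex bodies, and
Theorem~1.2 there gives $n$-saturated packings and $n$-reduced coverings, for
each fixed $n$, in both geometries. The general statements were conjectured in
\cite{FKK} and proved by Bowen \cite{B}.

The difficulty is that a limit of saturated packings need not be saturated: a
hole that is slightly too small may become large enough. In \cite{FKK} this is
overcome by spreading a dense packing homothetically and estimating how often it
is close to an unsaturated one, which requires $K$ to fit inside slightly larger
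copies of itself. G.~Kuperberg \cite{K} brought minimal sets of the translation
action into the subject, but retained that argument and its hypothesis. A direct
proof for balls is in \cite{MV}. Bowen maximizes density over invariant
probability measures on the space of packings, constructs Borel saturating maps,
and averages over lattices of large girth.

Our proof of Theorem~\ref{theuclid}, in Section~\ref{seuclid}, uses the same
difficulty to its advantage. The packings that can be improved in a given cube
form a {\it closed} set. If every packing in a minimal set could be improved
somewhere, then by Baire's theorem each could be improved in every cube of one
fixed size, and a simple count excludes this. The use of minimal sets comes from
\cite{K}; the category argument, which replaces all the estimates, appears to be
new. Section~\ref{shyper} proves Theorem~\ref{thhyper} by Bowen's method, with a
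Poisson process in place of his lattices. It is not needed for
Theorem~\ref{theuclid}.

\subsection{Arrangements and improvements}

Fix a body $K$ in either space. We treat the two problems together, and
{\it words in square brackets refer to coverings}.

Let $\mathcal R$ be the set of replicas of $K$ with the Hausdorff metric. The
map $g\mapsto gK$ from the isometry group onto $\mathcal R$ is continuous and
proper. Hence the replicas that meet, or lie in, a given compact set form a
compact subset of $\mathcal R$. Those that lie in a given open set, or have a
given point in their interior, form an open subset.

An {\it arrangement} is a family of replicas, repetitions allowed, of which only
finitely many meet any bounded set. We regard it as a counting measure on
$\mathcal R$ and use the vague topology: $\cP_j\to\cP$ if
$\sum_{L\in\cP_j}f(L)\to\sum_{L\in\cP}f(L)$ for every continuous $f$ with compact
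support. Isometries act by homeomorphisms. We need two textbook facts about this
topology \cite[Sec.~3.4]{R}.

\begin{enumerate}
\item[(i)] The space of arrangements is separable and completely metrizable. A
set of arrangements has compact closure if and only if, for each bounded set
$S$, the number of members meeting $S$ is bounded on that set.
\item[(ii)] The number of members in a compact subset of $\mathcal R$ is upper
semicontinuous, and the number in an open subset is lower semicontinuous.
\end{enumerate}

Call an arrangement {\it admissible} if it is a packing [a covering of the whole
space]. By (ii), applied at each point of space, the admissible arrangements
form a closed set.

An {\it improvement} of an admissible $\cP$ {\it in} a compact set $C$ is a pair
of finite arrangements $\cA\le\cP$ and $\cB$, with all their members contained
in $C$, such that $\cP-\cA+\cB$ is admissible and $|\cB|=|\cA|+1$
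[$|\cB|=|\cA|-1$]. Our task is to find an admissible arrangement with no
improvement anywhere. Improvements in a locally finite family of pairwise
disjoint compact sets can be made simultaneously. Indeed, admissibility is
checked point by point, and the members containing a given point are affected by
at most one of the improvements.

\begin{lemma}\label{lclosed}
For compact $C$, the set $U(C)$ of admissible arrangements that can be improved
in $C$ is closed.
\end{lemma}

\begin{proof}
Let $\cP_j\to\cP$, and let $(\cA_j,\cB_j)$ improve $\cP_j$ in $C$. By (i), the
numbers $|\cA_j|$ are bounded. After passing to a subsequence they are constant,
and $\cA_j$ and $\cB_j$ converge member by member to arrangements $\cA$ and
$\cB$ in $C$. Then $\cA\le\cP$, and $\cP$ and $\cP-\cA+\cB$ are limits of
admissible arrangements. So $(\cA,\cB)$ improves $\cP$ in $C$.
\end{proof}

\section{Complete saturation and reduction in Euclidean space}
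\label{seuclid}

We derive Theorem~\ref{theuclid} from two lemmas. Scale $K$ to have diameter
less than $1/2$. For a positive integer $s$, an {\it $s$-cube} is a translate of
$[0,s]^d$. Every replica that meets an $s$-cube lies in the interior of the
concentric $(s+1)$-cube. Let $N(s)$ be the largest number of replicas that can
be packed in an $s$-cube [the smallest number that can cover it]. Since $K$ has
interior points, $N(s)=O(s^d)$.

Call an admissible arrangement {\it efficient} if, for every $s$, each $s$-cube
meets at least $N(s)$ members [contains at most $N(s)$ members in its interior].

\begin{lemma}\label{lexists}
The efficient arrangements form a nonempty, compact, translation-invariant set.
\end{lemma}

\begin{proof}
The set is clearly invariant, and it is closed by (ii). An $s$-cube meets at
most $N(s+1)$ members of an efficient arrangement, so the set is compact by (i).

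Let $\cP_k$ consist of $N(k)$ replicas packed in [covering] the $k$-cube
centered at the origin. Every $s$-cube $C$ within this $k$-cube satisfies the
inequality in the definition of efficiency. Otherwise we could exchange the
members meeting $C$ [lying in the interior of $C$] for $N(s)$ replicas packed in
[covering] $C$, contrary to the definition of $N(k)$. As before, (i) applies and
gives a convergent subsequence of $(\cP_k)$. Every point and every cube lies
within the $k$-cube for large $k$, so the limit is admissible and efficient
by~(ii).
\end{proof}

\begin{lemma}\label{lgrowth}
For no $r$ can an efficient arrangement be improved in every $r$-cube.
\end{lemma}

\begin{proof}
Suppose that one can. An $s$-cube $C$ contains $m(s)=\lfloor s/(r+1)\rfloor^d$
pairwise disjoint $r$-cubes; make an improvement in each. Let $C^+$ be the
concentric $(s+1)$-cube. The new packing has at least $N(s)+m(s)$ members
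meeting $C$, and they lie in $C^+$. [The new covering has at most $N(s+1)-m(s)$
members in the interior of $C^+$, and they cover $C$.] In both cases
$$N(s+1)\ge N(s)+m(s)\qquad\text{for all }s.$$
Thus $N(2s)\ge s\,m(s)$, which contradicts $N(s)=O(s^d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theuclid}]
By Lemma~\ref{lexists} and Zorn's lemma, there is a minimal nonempty, compact,
translation-invariant set $Y$ of efficient arrangements. Suppose that every
element of $Y$ can be improved. Then $Y$ is covered by the countably many closed
sets $U([-k,k]^d)$. By Baire's theorem one of them, say $U(C)$, contains a
nonempty relatively open subset $O$ of $Y$.

The elements of $Y$ lying in no translate of $O$ form a compact invariant proper
subset of $Y$, which is empty by minimality. So the translates of $O$ cover $Y$,
and by compactness finitely many of them, $O+x_1,\dots,O+x_n$, suffice. Choose
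an $r$-cube $C'$ containing all the cubes $C+x_i$. Every element of $Y$ can be
improved in $C'$, and hence, since $Y$ is invariant, in every $r$-cube. This
contradicts Lemma~\ref{lgrowth}.
\end{proof}

{\sc Remark 1.} We used only that $K$ is compact and has interior points. The
proof is also unchanged if only translates of $K$ are allowed as replicas.
\medskip

{\sc Remark 2.} The proof shows that each $U(C)\cap Y$ is nowhere dense in $Y$,
so the completely saturated packings [completely reduced coverings] form a dense
$G_\delta$ subset of $Y$. The same holds for any minimal set containing a
packing of maximum density, because improving that packing in a periodic family
of disjoint cubes would raise its density. In the language of \cite[Sec.~2]{K},
every uniformly recurrent dense packing is limit-equivalent to a completely
saturated one. This was proved there for self-nesting bodies.

\section{Invariant random arrangements in hyperbolic space}
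\label{shyper}

Lemma~\ref{lgrowth} depends on polynomial growth. In $\mathbb H^d$ we therefore
follow Bowen \cite{B}, who builds on \cite{BR}, and optimize over invariant
random arrangements. We make the improvements at the points of a thinned Poisson
process, where he makes them along a lattice. Poisson processes also occur in a
related result of Bowen, Michelen and Perkins \cite{BMP}: ball packings that are
densest among weak limits of Poisson factors are completely saturated.

The isometry group $G$ of $\mathbb H^d$ is generated by reflections, so its
modular function is trivial and its Haar measure $dg$ is invariant on both
sides. Fix a point $o$. For a replica $L$ and an arrangement $\cP$, put
$$f(L)=\max\{0,\,2-\operatorname{dist}(o,L)\},\qquad
f(\cP)=\sum_{L\in\cP}f(L).$$
By right invariance, the positive finite number $c=\int_G f(gL)\,dg$ is the same
for all replicas $L$. The function $f(\cP)$ is continuous, is bounded on
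packings, and is at least the number of members meeting the unit ball about $o$.

A random arrangement $\cP$ is {\it invariant} if $g\cP$ has the same law as
$\cP$ for every $g\in G$. Its {\it intensity} is the expectation
$I(\cP)=\Ex f(\cP)$. If a set $S$ is covered by $a$ unit balls, then by
invariance
\begin{equation}\label{ebound}
\Ex\,\bigl|\{L\in\cP: L\cap S\ne\varnothing\}\bigr|\le a\,I(\cP).
\end{equation}

\begin{lemma}\label{loptimal}
Among the invariant random admissible arrangements, there is one whose intensity
is finite and largest [smallest].
\end{lemma}

\begin{proof}
We first find one of finite intensity. For packings, take the empty one. For
coverings, choose $\rho>0$ so that $K$ contains a ball of radius $2\rho$, and
cover $K$ by $m$ balls of radius $\rho$. Let $\Pi_1,\Pi_2,\dots$ be independent
Poisson processes on $G$ with mean measure $dg$, and let the $n$th {\it layer}
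consist of the replicas $gK$ with $g\in\Pi_n$. The probability that a given ball
of radius $\rho$ lies in no replica of a given layer is a constant $q<1$. So a
given replica fails to be covered by the first $n-1$ layers with probability at
most $mq^{n-1}$.

Keep those replicas of each layer that are not covered by the earlier layers.
The resulting family is invariant. Its intensity is at most
$\sum_n cmq^{n-1}<\infty$, so by (\ref{ebound}) it is almost surely an
arrangement. Countably many balls of radius $\rho$ cover $\mathbb H^d$, so
almost surely every point is covered by some layer. In the first such layer, the
replicas containing that point are kept. Thus we have a covering.

Now take invariant random admissible arrangements whose intensities are finite
and tend to the supremum [infimum]. These intensities are bounded, so the laws
are tight by (\ref{ebound}), Markov's inequality and (i). By Prokhorov's theorem
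a subsequence converges in law. The limit is invariant, and it is admissible
because admissibility is a closed condition. It attains the supremum [infimum]
because $f$ is continuous and bounded [continuous and nonnegative].
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thhyper}]
Let $\cP$ be given by Lemma~\ref{loptimal}, and let $C$ be a closed ball. It
suffices to show that $\Pr(\cP\in U(C))=0$, since countably many balls $C$
account for all improvements.

By the proof of Lemma~\ref{lclosed}, the triples $(\cQ,\cA,\cB)$ in which
$(\cA,\cB)$ improves $\cQ$ in $C$ form a closed set, with a compact section over
each $\cQ$. A Borel subset of a product of two Polish spaces whose sections are
compact contains the graph of a Borel map defined on its projection
\cite[Th.~18.18]{Ke}. So we can choose an improvement $(\cA(\cQ),\cB(\cQ))$ as a
Borel function of $\cQ\in U(C)$. Outside $U(C)$, let both arrangements be empty.

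Take a Poisson process on $G$ with mean measure $dg$, independent of $\cP$. Let
$\Pi$ consist of those of its points $g$ for which $gC$ misses $hC$ for every
other point $h$ of the process; this is Mat\'ern's thinning \cite{M}. The law of
$\Pi$ is left invariant. By the Mecke equation \cite[Th.~4.1]{LP}, its mean
measure is $\lambda\,dg$, where $\lambda=e^{-v}>0$ and $v$ is the Haar measure
of the compact set $\{h:hC\cap C\neq\varnothing\}$. Put
$$\cP'=\cP-\sum_{g\in\Pi}g\cA(g^{-1}\cP)+\sum_{g\in\Pi}g\cB(g^{-1}\cP).$$
This arrangement is admissible, because it arises from improvements in disjoint
congruent balls. It is invariant, because replacing $(\cP,\Pi)$ by
$(h\cP,h\Pi)$ replaces $\cP'$ by $h\cP'$.

Since $\Pi$ is independent of $\cP$, and $g^{-1}\cP$ has the law of $\cP$,
$$\Ex\sum_{g\in\Pi}f\bigl(g\cA(g^{-1}\cP)\bigr)
=\lambda\int_G\Ex f\bigl(g\cA(\cP)\bigr)\,dg
=\lambda c\,\Ex|\cA(\cP)|.$$
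(This is an instance of the mass transport principle \cite{BS}.) The right side
is finite by (\ref{ebound}), and the same identity holds for $\cB$. Therefore
$$I(\cP')-I(\cP)=\pm\lambda c\,\Pr(\cP\in U(C)),$$
with the plus sign for packings and the minus sign for coverings. By the choice
of $\cP$, the probability is zero.
\end{proof}

\section{Remarks and an open problem}

In $\mathbb H^d$, the proofs in \cite{FKK} and \cite{B} both rest on cocompact
lattices of arbitrarily large girth, and through them on theorems of Borel and
Mal'cev. Section~\ref{shyper} uses only that Haar measure is invariant on both
sides. It therefore applies to every connected homogeneous Riemannian manifold
with a unimodular isometry group, whether or not that group has a lattice.

Remark~2 gives every Euclidean body a completely saturated packing whose orbit
closure under translations is minimal. We do not know whether every body in
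$\mathbb H^d$ has a completely saturated packing whose orbit closure under $G$
is minimal. The category argument still applies there, but we have no substitute
for Lemma~\ref{lgrowth}.

\end{document}
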